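\documentclass[10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bA{\mathbb{A}}
\newcommand\bN{\mathbb{N}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\br{\boldsymbol{r}}
\newcommand\bs{\boldsymbol{s}}
\newcommand\bmu{\boldsymbol{\mu}}
\newcommand\bga{\boldsymbol{\gamma}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\e{\mathrm{e}}

\begin{document}

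\title[An elementary proof of a weighted regularity theorem]
{An elementary proof of a weighted regularity theorem for initial value problems with time-measurable pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Kim, and Lee solved the initial value problem for a time-measurable pseudo-differential operator with a Muckenhoupt weight in space, a general Borel measure in time, and data in a Besov space of variable order.
We give a short, self-contained proof of their theorem.
It uses no maximal function, singular integral, square function theorem, or lifting property, and it needs one derivative fewer on the symbol.
Two details of the original statement are false as printed: the low-frequency part of one estimate and, for $d\geq5$, the dependence of the constant on the weight.
We give counterexamples to both and prove the corrected assertions.
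\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{ivp}
\begin{cases}
\partial_tu(t,x)=\psi(t,-i\nabla)u(t,x),\quad &(t,x)\in(0,T)\times\bR^d,\\
u(0,x)=u_0(x),&x\in\bR^d,
\end{cases}
\end{equation}
in which $\psi(t,-i\nabla)f:=\cF^{-1}[\psi(t,\cdot)\cF[f]]$ and $\cF$ is the unitary Fourier transform.
The symbol $\psi$ is a complex-valued Borel function.
For constants $\gamma,M>0$, $\kappa\in(0,1]$, and $n\in\bN$, we assume the following for all $t>0$ and $\xi\neq0$:
\begin{itemize}
\item \textbf{ellipticity},
\begin{equation}\label{ell}
\Re[-\psi(t,\xi)]\geq\kappa|\xi|^\gamma;
\end{equation}
\item an \textbf{$n$-times regular upper bound},
\begin{equation}\label{reg}
|D_\xi^\alpha\psi(t,\xi)|\leq M|\xi|^{\gamma-|\alpha|},\qquad|\alpha|\leq n.
\end{equation}
\end{itemize}
Solutions will be measured with an arbitrary exponent $q\in(0,\infty)$ and a Borel measure in time, and with a weight of the following kind in space.

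\begin{defn}
Let $\bA_\rho f(x)$ be the mean value of $f$ over the ball $B_\rho(x)$.
For $p\in(1,\infty)$, a locally integrable, almost everywhere positive function $w$ belongs to Muckenhoupt's class $A_p$ if
$$
[w]_{A_p}:=\sup_{x\in\bR^d,\,\rho>0}\bA_\rho w(x)\,\Big(\bA_\rho\big[w^{-1/(p-1)}\big](x)\Big)^{p-1}<\infty.
$$
\end{defn}

Let us recall what is known.
Choi and Kim \cite{CK} treated the equation with a forcing term and zero initial data, with Muckenhoupt weights in both variables.
Problem \eqref{ivp} was solved by Choi, Kim, and Lee \cite[Theorem 2.5]{CKL}, who found that the order of the initial data space can be read off from the Laplace transform of the time measure.
If $q>1$ and this measure is an $A_q$ weight, one can instead combine \cite{CK} with the trace and extension theorems of Choi, Lee, Seo, and Woo \cite{CLSW}.
Choi \cite{C} used the kernel estimates of \cite{CK,CKL} to develop a parallel theory in Lipschitz spaces.
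We know of no other proof of \cite[Theorem 2.5]{CKL} in its full generality.

The plan of \cite{CKL} is to show that each dyadic block of the solution decays exponentially, and then to integrate in time.
The decay is derived from kernel estimates, five lemmas on mean oscillations, and the weighted Fefferman--Stein and Hardy--Littlewood theorems.
The time integration separates $q\leq1$ from $q>1$, and in the second case it separates two ranges of frequencies.
Variable smoothness is reached through a lifting theorem, which rests on weighted Mikhlin, Littlewood--Paley, and vector-valued inequalities.

We keep this plan and simplify it in three places.
\begin{enumerate}
\item \textbf{Space.} A dyadic block has a single scale. H\"older's inequality bounds it by a convergent series of averages $\bA_\rho$, and each average is controlled directly by the definition of Muckenhoupt's class (Lemma \ref{lem:mult}).
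\item \textbf{Time.} One factorization handles all $q\in(0,\infty)$ and all frequencies at once (Lemma \ref{lem:time}).
\item \textbf{Function spaces.} The solution is written as an explicit series, and its blocks are summed by the triangle inequality with the smoothness factors left in place. No lifting or completeness theorem is needed.
\end{enumerate}
Apart from basic real analysis, the proof relies only on Plancherel's theorem.

The individual tools have a history.
Exponential decay of the heat flow on an annulus is Chemin's lemma \cite[Lemma 2.4]{BCD}; see Hmidi and Keraani \cite{HK} for the fractional Laplacian.
The dyadic sum in Lemma \ref{lem:time} is the one that appears in the heat semigroup characterization of Besov spaces \cite[Chapter 2]{BCD}.
Trading derivatives of a multiplier against the class of the weight, through H\"older's inequality on the kernel, goes back to Kurtz and Wheeden \cite{KW}.
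Their multiplier theorem could be quoted for the block estimates, but it is much deeper than what is required here.
The use of averages in place of the maximal function follows Cruz-Uribe, Moen, and Rodney \cite[Section 4]{CMR}, who credit the idea to Treil.
For recent work on sharp multiplier conditions and weight dependence in weighted Besov spaces, see Bai, Guo, and Xu \cite{BGX}.

Section \ref{sec:main} states the theorem and compares it with the statement in \cite{CKL}, which needs two corrections.
Section \ref{sec:ex} shows that these corrections cannot be avoided; it plays no part in the proof.
In Section \ref{sec:proof} we deduce the theorem from the block estimates, which are established in Section \ref{sec:prop}.
A density lemma is placed in the appendix.

\subsection*{Notation}
\begin{itemize}
\item We write $L_p(w):=L_p(\bR^d,w\dd x)$ and denote its norm simply by $\|\cdot\|$.
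For $w\in A_p$, the integrals of $w$ and $w^{-1/(p-1)}$ over $B_\rho(0)$ grow at most polynomially in $\rho$.
Hence $\cS\subset L_p(w)\subset\cS'$ continuously, where $\cS$ is the Schwartz class.

\item Fix a nonnegative $\varphi\in C_c^\infty(\bR^d)$, supported in $\{1/2\leq|\xi|\leq2\}$, whose dilates $\varphi_j:=\varphi(2^{-j}\cdot)$, $j\in\bZ$, sum to $1$ away from the origin. Put
$$
\Phi_k:=1-\sum_{j>k}\varphi_j,\qquad\tilde\varphi_j:=\varphi_{j-1}+\varphi_j+\varphi_{j+1}.
$$
Thus $\tilde\varphi_j\varphi_j=\varphi_j$.
With $m(D)f:=\cF^{-1}[m\cF[f]]$, we set $\Delta_j:=\varphi_j(D)$ and $S_k:=\Phi_k(D)$.
We also write $P_0:=S_0$ and $P_j:=\Delta_j$ for $j\geq1$.

\item For bounded $m$, let $\|m\|_\cM$ be the least constant $N$ such that $\|m(D)f\|\leq N\|f\|$ for all $f\in L_2\cap L_p(w)$.
If it is finite, $m(D)$ extends to $L_p(w)$ by density.
These extensions compose by multiplication of symbols, and for $m\in C_c^\infty$ they agree with the usual action on $\cS'$.

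\item As in \cite{CKL}, the dilate $\mu(c\dd t)$ of a measure on $(0,\infty)$ is given by $\int f(t)\,\mu(c\dd t)=\int f(t/c)\,\mu(\mathrm{d}t)$.
Constants $N$ may vary from line to line, and their dependence on $\varphi$ is not recorded.
\end{itemize}

\section{Main result}\label{sec:main}

We use the function spaces and the notion of solution of \cite{CKL}.

\begin{defn}
A sequence $\bs:\bZ\to\bR$ has a \emph{controlled difference} if $\|\bs\|_d:=\sup_j|\bs(j+1)-\bs(j)|<\infty$.
The spaces $H_p^{\bs}(w)$ and $B_{p,q}^{\bs}(w)$ consist of those $f\in\cS'$ for which
\begin{align*}
\|f\|_{H_p^{\bs}(w)}&:=\|S_0f\|+\Big\|\Big(\sum_{j\geq1}|2^{\bs(j)}\Delta_jf|^2\Big)^{1/2}\Big\|,\\
\|f\|_{B_{p,q}^{\bs}(w)}&:=\|S_0f\|+\Big(\sum_{j\geq1}2^{q\bs(j)}\|\Delta_jf\|^q\Big)^{1/q}
\end{align*}
are finite, respectively.
For $\dot H_p^{\bs}(w)$ and $\dot B_{p,q}^{\bs}(w)$, omit $\|S_0f\|$ and sum over $j\in\bZ$.
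We put $\bga(j):=\gamma j$.
\end{defn}

\begin{defn}[Solution]\label{def:sol}
The class $C_p^{1,\infty}([0,T]\times\bR^d)$ consists of the functions $u$ such that, for every $\alpha$, $D_x^\alpha u$ is bounded and continuous and
$D_x^\alpha u,\,D_x^\alpha\partial_tu\in L_\infty([0,T];L_2(\bR^d)\cap L_p(\bR^d))$.
A member of this class is a \emph{classical solution} if
\begin{equation}\label{inteq}
u(t,x)=u(0,x)+\int_0^t\psi(s,-i\nabla)u(s,x)\dd s,\qquad(t,x)\in[0,T]\times\bR^d.
\end{equation}
(Since $\psi$ may jump in time, $\partial_tu$ has to be read as the almost everywhere derivative of an absolutely continuous function.)

Given a data space $X$ and a solution space $Y$, we call $u\in Y$ a \emph{solution} of \eqref{ivp} if there are classical solutions $u_k$ with $u_k(0,\cdot)\in C_c^\infty(\bR^d)$ such that $u_k(0,\cdot)\to u_0$ in $X$ and $u_k\to u$ in $Y$.
\end{defn}

The regularity constant of $w\in A_p$ is
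$$
R_{p,d}^w:=\sup\{p_0\in(1,2]:p_0<p,\ w\in A_{p/p_0}\};
$$
the set is nonempty by the reverse H\"older inequality.
If $n\geq\lfloor d/R_{p,d}^w\rfloor+1$, then $nR_{p,d}^w>d$, so there are numbers $p_0$ and $K_0$ with
\begin{equation}\label{p0}
1\leq p_0\leq2,\qquad p_0<p,\qquad np_0>d,\qquad[w]_{A_{p/p_0}}\leq K_0<\infty.
\end{equation}
This is the only information about $n$ and $w$ that we use.

\begin{thm}\label{thm:main}
Let $T,q,a\in(0,\infty)$, $p\in(1,\infty)$, and $w\in A_p$.
Let $\psi$ satisfy \eqref{ell} and \eqref{reg} with some $n\geq\lfloor d/R_{p,d}^w\rfloor+1$, and fix any $p_0,K_0$ as in \eqref{p0}.
Let $\br$ and $\bmu$ have controlled differences, and let $\mu$ be a nonnegative Borel measure on $(0,\infty)$ such that
\begin{equation}\label{laplace}
\cL_\mu(2^{j\gamma}):=\int_0^\infty\e^{-2^{j\gamma}t}\mu(\mathrm{d}t)\leq N_{\cL_\mu}2^{j\gamma a-\bmu(j)},\qquad j\in\bZ.
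\end{equation}
Put
$$
c:=\frac{\min\{1,q\}\,\kappa}{16^\gamma},\qquad\nu(\mathrm{d}t):=t^a\mu(c\dd t),\qquad\nu_T:=\nu((0,T)),
$$
$$
X:=B_{p,q}^{\br-\bmu/q}(w),\qquad Y:=L_q\big((0,T),\nu;H_p^{\br}(w)\big).
$$
\begin{enumerate}[(i)]
\item For every $u_0\in X$, problem \eqref{ivp} has exactly one solution $u\in Y$, and
\begin{equation}\label{est:u}
\int_0^T\|u(t)\|_{H_p^{\br}(w)}^q\,\nu(\mathrm{d}t)\leq N(1+\nu_T)\|u_0\|_X^q.
\end{equation}
\item If $u_0\in C_c^\infty(\bR^d)$, then $u$ is the unique classical solution with this initial value.
For $L_t=\psi(t,-i\nabla)$ and for $L_t=\Delta^{\gamma/2}:=-(-\Delta)^{\gamma/2}$,
\begin{align}
\int_0^T\|L_tu(t)\|_{\dot H_p^{\br-\bga}(w)}^q\,\nu(\mathrm{d}t)&\leq N\|u_0\|_{\dot B_{p,q}^{\br-\bmu/q}(w)}^q,\label{est:hom}\\
\int_0^T\|L_tu(t)\|_{H_p^{\br-\bga}(w)}^q\,\nu(\mathrm{d}t)&\leq N\Lambda^q\|u_0\|_{\dot B_{p,q}^{\br-\bmu/q}(w)}^q,\label{est:mix}\\
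\int_0^T\|L_tu(t)\|_{H_p^{\br-\bga}(w)}^q\,\nu(\mathrm{d}t)&\leq N(1+\nu_T)\|u_0\|_X^q,\label{est:inh}
\end{align}
where \eqref{est:mix} is asserted when $\Lambda:=\max\{1,\sup_{j\leq0}2^{j\gamma-\br(j)}\}$ is finite.
\end{enumerate}
Here $N=N(a,N_{\cL_\mu},d,n,\gamma,\kappa,M,p,q,p_0,K_0)$.
\end{thm}

Note that $\nu_T\leq T^a\e^{cT}\cL_\mu(1)<\infty$.

\begin{rem}\label{rem:compare}
The measure $\nu$, the spaces $X$ and $Y$, and the ranges of all parameters are those of \cite[Theorem 2.5]{CKL}.
That theorem assumes $n=\lfloor d/R_{p,d}^w\rfloor+2$ and lets $N$ depend on $\|\br\|_d$ and $\|\bmu\|_d$, so Theorem \ref{thm:main} is stronger in these respects.
It departs from the printed statement at two points where that statement is false.

(a) In \cite{CKL}, estimate \eqref{est:mix} is stated for every $\br$ without the factor $\Lambda^q$.
We obtain exactly that estimate if $\br(j)\geq\gamma j$ for $j\leq0$.
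This includes $\br=\bga$, the case worked out in \cite{CKL}.
It can always be arranged by changing $\br(j)$ for $j\leq0$, which affects neither $X$, nor $Y$, nor the left side of \eqref{est:mix}.
Without some condition on these values the estimate fails (Example \ref{ex:low}).
The versions valid for all $\br$ are \eqref{est:hom} and \eqref{est:inh}.

(b) In \cite{CKL}, the constant is said to depend on $w$ only through a bound $K$ for $[w]_{A_p}$, although the proof of \cite[Corollary 4.3]{CKL} applies the maximal theorem in $L_{p/p_0}(w)$.
We recover the stated dependence whenever $n\geq d$.
If $n>d$, take $p_0=1$.
If $n=d$, use the fact that $[w]_{A_p}\leq K$ implies $[w]_{A_{p/p_0}}\leq K_0$ for some $p_0\in(1,\min\{p,2\})$ and $K_0$ depending only on $d,p,K$ (see \cite[Corollary 7.2.6]{G} and its proof).
Under the hypothesis of \cite{CKL}, this covers all weights when $d\leq4$.
For every $d\geq5$ the stated dependence fails (Example \ref{ex:weight}).
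\end{rem}

\section{Examples}\label{sec:ex}

In both examples $p=q=\gamma=2$, $a=1$, and $\mu$ is Lebesgue measure.
Then \eqref{laplace} holds with $\bmu(j)=4j$, and $\nu(\mathrm{d}t)=ct\dd t$.

\begin{example}\label{ex:low}
Take $\psi=-|\xi|^2$, $w=1$, $\br(j)=5j$, and $u_0(x)=\varepsilon^{d/2}f(\varepsilon x)$ with $0\neq f\in C_c^\infty$.
As $\varepsilon\to0$, uniformly for $t\in(0,T)$,
$$
\varepsilon^{-4}\|S_0\Delta u(t)\|^2=\int_{\bR^d}\Phi_0(\varepsilon\xi)^2|\xi|^4\e^{-2t\varepsilon^2|\xi|^2}|\cF[f](\xi)|^2\dd\xi\longrightarrow\|\Delta f\|^2>0.
$$
So the left side of \eqref{est:mix} is at least a positive multiple of $\varepsilon^4$.
But $\|u_0\|_{\dot B_{2,2}^{\br-\bmu/2}}^2=\sum_{j\in\bZ}2^{6j}\|\Delta_ju_0\|^2\leq N\varepsilon^6$.
Hence no finite constant can stand in place of $N\Lambda^q$.
\end{example}

\begin{example}\label{ex:weight}
Let $d\geq5$, $\br(j)=2j$, and $n=\lfloor d/2\rfloor+2$.
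Since $n<d$, we can choose $\beta\in(n,d)$.
The function $v(x):=(1+|x|)^{-\beta}$ is an $A_1$ weight: its mean over any ball is at most $C=C(d,\beta)$ times its infimum there.
For $|y|\geq2$ put
$$
w_y(x):=\frac{v(x-y)}{v(x)},\qquad\psi_y(\xi):=-|\xi|^2+|y|^{-n}\e^{-iy\cdot\xi}\varphi(\xi).
$$
The $A_1$ property gives $[w_y]_{A_2}\leq C^2$.
Each $w_y$ lies between two positive constants, so $R_{2,d}^{w_y}=2$.
The symbols $\psi_y$ satisfy \eqref{ell} and \eqref{reg} with $\kappa=1/2$ and with $M$ independent of $y$.
Thus the hypotheses of \cite[Theorem 2.5]{CKL} hold, with parameters independent of $y$.

Fix $0\neq u_0\in C_c^\infty$, let $u_y$ be the solution for $\psi_y$, and put $h_t:=S_0\e^{t\Delta}u_0\in\cS$.
Expanding $\exp(t|y|^{-n}\e^{-iy\cdot\xi}\varphi)$ to first order, we find
$$
S_0u_y(t,y+z)=h_t(y+z)+t|y|^{-n}\Delta_0h_t(z)+O(|y|^{-2n}).
$$
As $|y|\to\infty$, therefore, $|y|^nS_0u_y(t,y+z)\to t\Delta_0h_t(z)$, while $|y|^{-\beta}w_y(y+z)\to v(z)$.
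By Fatou's lemma,
$$
\liminf_{|y|\to\infty}|y|^{2n-\beta}\int_0^T\|S_0u_y(t)\|_{L_2(w_y)}^2\,\nu(\mathrm{d}t)\geq\int_0^Tt^2\|\Delta_0h_t\|_{L_2(v)}^2\,\nu(\mathrm{d}t).
$$
The right side is positive, because $\cF[u_0]$ is real analytic and hence nonzero almost everywhere.
On the other hand, $w_y(x)\leq|y|^{-\beta}(1+|x|)^{2\beta}$, and every Schwartz seminorm of $\Delta_ju_0$ decays rapidly as $j\to\infty$.
This gives $\|u_0\|_X^2\leq N|y|^{-\beta}$.
The best constant in \eqref{est:u} thus grows at least like $|y|^{2(\beta-n)}$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set
$$
E_t(\xi):=\exp\Big(\int_0^t\psi(s,\xi)\dd s\Big),\qquad\cT_t:=E_t(D),\qquad\theta:=\frac{\kappa}{8^\gamma},
$$
and let $\sigma_t$ be the symbol of $L_t$, that is, $\psi(t,\xi)$ or $-|\xi|^\gamma$.
We shall use two forms of the triangle inequality:
\begin{equation}\label{triangle}
\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|\leq\sum_j\|f_j\|,\qquad\Big\|\sum_jf_j\Big\|\leq\sum_j\|f_j\|.
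\end{equation}
The second holds for any series converging in $L_2$, by Fatou's lemma along an almost everywhere convergent subsequence of partial sums.

\begin{prop}\label{prop:block}
Assume \eqref{ell}, \eqref{reg}, and \eqref{p0}.
For all $t>0$, $j\in\bZ$, $k\in\bN$, and $f\in\cS$,
\begin{gather}
\|\varphi_j\|_\cM+\|\Phi_j\|_\cM\leq N,\qquad\|\Delta_jf\|\leq N_k2^{-2kj}\|(-\Delta)^kf\|,\label{proj}\\
\|E_t\tilde\varphi_j\|_\cM+2^{-j\gamma}\|\sigma_tE_t\tilde\varphi_j\|_\cM\leq N\e^{-\theta2^{j\gamma}t},\label{decay}\\
\|E_t\|_\cM\leq N.\label{bounded}
\end{gather}
Here $N=N(d,n,\gamma,\kappa,M,p,p_0,K_0)$, and $N_k$ depends also on $k$.
\end{prop}

We postpone the proof to Section \ref{sec:prop} and turn to the integration in time.

\begin{lem}\label{lem:time}
Assume \eqref{laplace}. For any numbers $b_j\geq0$,
$$
\int_0^\infty\Big(\sum_{j\in\bZ}\e^{-\theta2^{j\gamma}t}b_j\Big)^q\nu(\mathrm{d}t)\leq N(a,\gamma,\kappa,q)\,N_{\cL_\mu}\sum_{j\in\bZ}2^{-\bmu(j)}b_j^q.
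$$
\end{lem}

\begin{proof}
Put $\tau_j:=2^{j\gamma}t$ and $\eta:=\theta-c/q$.
Then $\eta\geq\kappa(8^{-\gamma}-16^{-\gamma})>0$, and
$$
t^{a/q}\e^{-\theta\tau_j}b_j=\big(\tau_j^{a/q}\e^{-\eta\tau_j}\big)\cdot\big(2^{-j\gamma a}\e^{-c\tau_j}b_j^q\big)^{1/q}.
$$
The first factor is at most $N\min\{\tau_j^{a/q},\tau_j^{-1}\}$, so its sum over $j$ is bounded uniformly in $t$.
Hence
$$
t^a\Big(\sum_j\e^{-\theta\tau_j}b_j\Big)^q\leq N\sup_j2^{-j\gamma a}\e^{-c\tau_j}b_j^q\leq N\sum_j2^{-j\gamma a}\e^{-c\tau_j}b_j^q.
$$
Now integrate against $\mu(c\dd t)$, and use $\int_0^\infty\e^{-c\tau_j}\mu(c\dd t)=\cL_\mu(2^{j\gamma})$ and \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: classical solutions.}
Let $f\in\cS$ and $u(t):=\cT_tf$.
We have $|E_t|\leq1$ and $E_t=1+\int_0^t\psi(s,\cdot)E_s\dd s$.
By dominated convergence and Fubini's theorem, every $D_x^\alpha u$ is bounded and continuous, and \eqref{inteq} holds.
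Since $\Delta_jL_t\cT_tf=(\sigma_tE_t\tilde\varphi_j)(D)\Delta_jf$, estimate \eqref{decay} gives
\begin{equation}\label{Lblock}
\|\Delta_jL_t\cT_tf\|\leq N2^{j\gamma}\e^{-\theta2^{j\gamma}t}\|\Delta_jf\|,\qquad j\in\bZ.
\end{equation}
By \eqref{proj}, $\sum_{j\in\bZ}2^{j\gamma}\|\Delta_jf\|<\infty$.
Together with \eqref{triangle} and \eqref{bounded}, this shows that
\begin{equation}\label{sup}
\sup_{t>0}\big(\|\cT_tf\|+\|\psi(t,-i\nabla)\cT_tf\|\big)<\infty.
\end{equation}
The same is true in unweighted $L_p$, because the weight $1$ also satisfies \eqref{p0}, and in $L_2$ by Plancherel's theorem.
Applying this to each $D^\alpha f$, we see that $u$ is a classical solution.

It is the only one with initial value $f$.
Indeed, the difference $v$ of two such solutions is a Lipschitz map of $[0,T]$ into $L_2$, with $v(0)=0$ and
$$
\frac{\mathrm{d}}{\mathrm{d}t}\|v(t)\|_{L_2}^2=2\int_{\bR^d}\Re[\psi(t,\xi)]\,|\cF[v(t)](\xi)|^2\dd\xi\leq0\quad\text{for almost every }t.
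$$

We also note that $t\mapsto\cT_tf$ is Lipschitz in $L_p(w)$, by \eqref{inteq} and \eqref{sup}.
By \eqref{bounded} and density, it is continuous for every $f\in L_p(w)$.

\smallskip
\emph{Step 2: the solution operator.}
Let $u_0\in X$.
Then each $P_ju_0$ lies in $L_p(w)$, and \eqref{bounded} and \eqref{decay} give
\begin{equation}\label{ublock}
\|\cT_tP_0u_0\|\leq N\|P_0u_0\|,\qquad\|\cT_tP_ju_0\|\leq N\e^{-\theta2^{j\gamma}t}\|P_ju_0\|\quad(j\geq1).
\end{equation}
As $\br$ and $\bmu$ have controlled differences, $2^{\br(j)}$ and $\|P_ju_0\|$ grow at most exponentially in $j$.
Therefore
\begin{equation}\label{tail}
\sum_{j\geq1}(1+2^{\br(j)})\sup_{t\geq t_0}\|\cT_tP_ju_0\|<\infty\qquad\text{for every }t_0>0.
\end{equation}
In particular, the series
$$
\cU u_0(t):=\sum_{j\geq0}\cT_tP_ju_0
$$
converges in $L_p(w)$ for $t>0$, and its sum is $\cT_tu_0$ if $u_0\in\cS$.
Since $P_k$ commutes with $\cT_t$ and $\sum_jP_kP_j=P_k$ is a finite sum, we have $P_k\cU u_0(t)=\cT_tP_ku_0$.
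Each of these blocks is continuous in $t$ by Step 1.
So \eqref{triangle} and \eqref{tail} show that $\cU u_0$ is a continuous, hence measurable, map of $(0,\infty)$ into $H_p^{\br}(w)$.
Moreover, by \eqref{triangle} and \eqref{ublock},
$$
\|\cU u_0(t)\|_{H_p^{\br}(w)}\leq N\|S_0u_0\|+N\sum_{j\geq1}\e^{-\theta2^{j\gamma}t}b_j,\qquad b_j:=2^{\br(j)}\|\Delta_ju_0\|.
$$
Lemma \ref{lem:time}, applied to the terms with $j\geq1$, now gives \eqref{est:u} for $u=\cU u_0$.
Thus $\cU:X\to Y$ is a bounded linear operator.

\smallskip
\emph{Step 3: existence and uniqueness.}
By Step 1, the sequences $u_k$ allowed in Definition \ref{def:sol} are exactly the sequences $\cU f_k$ with $f_k\in C_c^\infty$ and $f_k\to u_0$ in $X$.
Such a sequence exists by Lemma \ref{lem:dense}, and each of them converges to $\cU u_0$ in $Y$ by Step 2.
Hence $\cU u_0$ is a solution and there is no other.
This proves (i) and the first assertion of (ii).

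\smallskip
\emph{Step 4: estimates for $L_tu$.}
Let $u_0\in C_c^\infty$, and define $b_j$ as above for all $j\in\bZ$.
The integrands in (ii) are Borel functions of $t$ by Tonelli's theorem.
By \eqref{Lblock},
$$
g_j(t):=2^{\br(j)-j\gamma}\|\Delta_jL_tu(t)\|\leq N\e^{-\theta2^{j\gamma}t}b_j,
$$
and by \eqref{triangle},
$$
\|L_tu(t)\|_{\dot H_p^{\br-\bga}(w)}\leq\sum_{j\in\bZ}g_j(t),\qquad
\|L_tu(t)\|_{H_p^{\br-\bga}(w)}\leq\|S_0L_tu(t)\|+\sum_{j\geq1}g_j(t).
$$
The low-frequency term can be bounded in two ways:
\begin{align*}
\|S_0L_tu(t)\|&\leq\sum_{j\leq0}\|\Delta_jL_tu(t)\|\leq\Lambda\sum_{j\leq0}g_j(t),\\
\|S_0L_tu(t)\|&=\|L_t\cT_tS_0u_0\|\leq N\sum_{j\leq1}2^{j\gamma}\|\Delta_jS_0u_0\|\leq N\|S_0u_0\|.
\end{align*}
In the second line we used \eqref{Lblock} with $f=S_0u_0$, and then \eqref{proj}.
Estimates \eqref{est:hom}, \eqref{est:mix}, and \eqref{est:inh} now follow from Lemma \ref{lem:time}.
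\end{proof}

\section{Proof of Proposition \ref{prop:block}}\label{sec:prop}

All the estimates come from one lemma on compactly supported multipliers.

\begin{lem}\label{lem:mult}
Assume \eqref{p0}.
If $m\in W_\infty^n(\bR^d)$ is supported in $\{|\xi|\leq4\}$, then
$$
\|m(2^{-j}\cdot)\|_\cM\leq N(d,n,p,p_0,K_0)\max_{|\alpha|\leq n}\|D^\alpha m\|_{L_\infty},\qquad j\in\bZ.
$$
\end{lem}

\begin{proof}
Dilating $w$ does not change $[w]_{A_{p/p_0}}$, so we may take $j=0$.
We may also assume that the maximum on the right equals $1$.
Write $m(D)f=G*f$ with $G:=(2\pi)^{-d/2}\cF^{-1}[m]$.
For $|\alpha|\leq n$, the function $x^\alpha G$ is a constant multiple of $\cF^{-1}[D^\alpha m]$.
Hence $(1+|x|)^nG$ has norm at most $N$ in $L_\infty$ and, by Plancherel's theorem, in $L_2$.
The same then holds in $L_{p_0'}$, since the conjugate exponent $p_0'$ lies in $[2,\infty]$.
With $h:=|f|^{p_0}$, H\"older's inequality gives
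$$
|G*f(x)|^{p_0}\leq N\int_{\bR^d}\frac{h(x-y)}{(1+|y|)^{np_0}}\dd y\leq N\sum_{l\geq0}2^{-l(np_0-d)}\bA_{2^l}h(x).
$$
Put $p_1:=p/p_0>1$ and take norms in $L_{p_1}(w)$.
Since $np_0>d$, it remains to bound $\bA_\rho$ on $L_{p_1}(w)$ uniformly in $\rho$.

Let $\bar w:=w^{-1/(p_1-1)}$.
By H\"older's inequality, $(\bA_\rho h)^{p_1}\leq\bA_\rho[h^{p_1}w]\,(\bA_\rho\bar w)^{p_1-1}$.
Therefore, by Fubini's theorem,
$$
\int_{\bR^d}(\bA_\rho h)^{p_1}w\dd x\leq\int_{\bR^d}h(y)^{p_1}w(y)\,\bA_\rho\big[w\,(\bA_\rho\bar w)^{p_1-1}\big](y)\dd y.
$$
If $x\in B_\rho(y)$, then $B_\rho(x)\subset B_{2\rho}(y)$.
So the last factor is at most
$$
2^d\bA_{2\rho}w(y)\,\big(2^d\bA_{2\rho}\bar w(y)\big)^{p_1-1}\leq2^{dp_1}K_0,
$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Lemma \ref{lem:mult} with $m=\varphi$, $m=\Phi_0$, and $m=|\xi|^{-2k}\varphi$ gives \eqref{proj}.

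Next, fix $t$ and $j$, and put $\tau:=2^{j\gamma}t$ and $g(\xi):=\int_0^t\psi(s,2^j\xi)\dd s$, so that $E_t(2^j\xi)=\e^{g(\xi)}$.
On the annulus $\{1/4\leq|\xi|\leq4\}$, conditions \eqref{ell} and \eqref{reg} yield
$$
\Re[g]\leq-\kappa4^{-\gamma}\tau,\qquad|D^\alpha g|\leq N\tau,\qquad\big|D^\alpha\big[2^{-j\gamma}\sigma_t(2^j\cdot)\big]\big|\leq N\qquad(|\alpha|\leq n).
$$
For $1\leq|\alpha|\leq n$, the derivative $D^\alpha\e^g$ is $\e^g$ times a sum of products of between $1$ and $n$ derivatives of $g$.
Its modulus is thus at most $N(\tau+\tau^n)\e^{-\kappa4^{-\gamma}\tau}$.
Also $|\e^g-1|\leq|g|$, because $\Re[g]\leq0$.
Since $\theta<\kappa4^{-\gamma}$, we conclude that on the annulus
$$
|D^\alpha\e^g|\leq N\e^{-\theta\tau},\qquad|D^\alpha(\e^g-1)|\leq N\tau\qquad(|\alpha|\leq n).
$$
Lemma \ref{lem:mult} with $m=\e^g\tilde\varphi_0$ and $m=2^{-j\gamma}\sigma_t(2^j\cdot)\e^g\tilde\varphi_0$ now gives \eqref{decay}.
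With $m=\e^g\varphi$ and $m=(\e^g-1)\varphi$, it gives
$$
\|E_t\varphi_j\|_\cM\leq N\e^{-\theta2^{j\gamma}t},\qquad\|(E_t-1)\varphi_j\|_\cM\leq N2^{j\gamma}t.
$$

Finally, choose $k\in\bZ$ with $2^{k\gamma}t\leq1<2^{(k+1)\gamma}t$.
Away from the origin,
$$
E_t=\Phi_k+\sum_{j\leq k}(E_t-1)\varphi_j+\sum_{j>k}E_t\varphi_j.
$$
The partial sums are uniformly bounded, so the corresponding operators converge strongly on $L_2$.
By \eqref{triangle},
$$
\|E_t\|_\cM\leq N+N\sum_{j\leq k}2^{j\gamma}t+N\sum_{j>k}\e^{-\theta2^{j\gamma}t}\leq N,
$$
which is \eqref{bounded}.
\end{proof}

\appendix

\section{A property of the function spaces}

The following standard fact is proved here for completeness.

\begin{lem}\label{lem:dense}
In the setting of Theorem \ref{thm:main}, $C_c^\infty(\bR^d)$ is dense in $X$.
\end{lem}

\begin{proof}
By \eqref{proj} with $2k>\|\br-\bmu/q\|_d$, the inclusion $\cS\subset X$ is continuous.
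As $C_c^\infty$ is dense in $\cS$, it suffices to approximate $f\in X$ by Schwartz functions.

Let $J\in\bN$.
The block $P_j(f-S_Jf)=(I-S_J)P_jf$ vanishes for $j<J$, and by \eqref{proj} its norm is always at most $N\|P_jf\|$.
Since $q<\infty$, it follows that $S_Jf\to f$ in $X$ as $J\to\infty$.
For fixed $J$ we have $S_Jf=\sum_{j=0}^JP_jf\in L_p(w)$, so there are $f_k\in C_c^\infty$ with $f_k\to S_Jf$ in $L_p(w)$.
The operator $S_{J+1}:L_p(w)\to X$ is bounded by \eqref{proj}, because $P_jS_{J+1}=0$ for $j>J+2$.
Hence the Schwartz functions $S_{J+1}f_k$ converge in $X$ to $S_{J+1}S_Jf=S_Jf$.
\end{proof}

\end{document}
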